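\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ra}{\rightarrow}

\title[Fixed points and derived equivalence]{Fixed points and derived
equivalence of isotrivial K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassett and Tschinkel that,
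among isotrivial K3 surfaces over the field of complex Laurent series,
having a rational point is a derived invariant. A single Ext group
replaces the Lefschetz formulas, the lattice theory, and the division
into cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a complex projective K3 surface with an action of the cyclic
group $G=C_N$. Twisting $X$ by the degree $N$ extension of $K=\bC((t))$
gives a K3 surface $\cX_t$ over $K$, the generic fiber of an isotrivial
family (see Section~\ref{subsect:twist}). Hassett and Tschinkel asked in
\cite{HT17} whether a K3 surface over a nonclosed field has a rational
point as soon as a derived equivalent one does. For these twists, they
showed that the answer is yes \cite[Th.~1]{HT23}:

\begin{theo}
\label{theo:main}
Let $X$ and $Y$ be complex projective K3 surfaces with $G$-actions.
If there is a $K$-linear exact equivalence
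$$
D^b(\cX_t)\simeq D^b(\cY_t)
$$
of bounded derived categories of coherent sheaves, then
$$
\cX_t(K)\neq\emptyset \quad\Leftrightarrow\quad \cY_t(K)\neq\emptyset.
$$
\end{theo}

The analogous implication fails for abelian varieties and their torsors,
and for hyperk\"ahler fourfolds, over $\bQ$ \cite{AAFH}; it also fails
for twisted K3 surfaces \cite{ADPZ}.

The proof in \cite{HT23} translates rational points into fixed points of
a generator $f$ of $G$. It then recovers the existence of fixed points
from the action on the Mukai lattice, using
\begin{itemize}
\item the holomorphic Lefschetz formula, when $f$ does not act by $-1$
on the symplectic form;
\item the characterization of Enriques involutions by their invariant
lattices, when $f$ is an antisymplectic involution;
\item the topological Lefschetz formula and Nikulin's results on
symplectic automorphisms, in the remaining cases.
\end{itemize}

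We keep the translation and replace the three cases by one observation.
If $\Gamma_f$ and $\Delta$ are the graph and the diagonal in $X\times X$,
then
$$
f \text{ has a fixed point} \quad\Leftrightarrow\quad
\Ext^2(\cO_{\Gamma_f},\cO_{\Delta})\neq 0,
$$
essentially because the function $1$ is nonzero on a nonempty scheme.
This group is preserved by any Fourier--Mukai kernel that is invariant
under $G$, and a rigidity argument extracts such a kernel from the
equivalence over $K$. The external inputs are Orlov's representability
theorem, Serre duality, and cohomology and base change.

The ingredients have antecedents:
\begin{itemize}
\item Groups of this kind are twisted forms of Hochschild homology.
Lombardi proved their derived invariance for automorphisms in the
identity component \cite[Th.~1.1]{Lom}, using \cite[Lem.~3.1]{PS};
Lemma~\ref{lemm:ext} is the same formal argument. For $f$ of finite
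order they are computed in \cite{ACH}, which we will not need.
\item Fixed points are deduced from the nonvanishing of Hom groups, by
considering supports, in \cite[proof of Prop.~3.1]{Lom} and \cite{Ito};
see also \cite{Fav}.
\item Huybrechts used rigidity to show that kernels of equivalences
between K3 surfaces over $\bar{\bQ}$ do not change on passing to $\bC$
\cite[Rem.~5.5]{Huy10}. Proposition~\ref{prop:invariant} is a variant,
proved here without moduli of complexes.
\end{itemize}

Section~\ref{sect:gen} collects standard facts on kernels, and
Section~\ref{sect:isotrivial} converts the hypothesis and conclusion of
Theorem~\ref{theo:main} into statements about the $G$-actions.
Section~\ref{sect:fixed} completes the proof and notes that it also
applies to Calabi--Yau and hyperk\"ahler varieties.

\section{Generalities}
\label{sect:gen}

\subsection{Kernels and graphs}

Let $X$ and $Y$ be projective K3 surfaces over a field $k$ of
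characteristic zero. Pullbacks, pushforwards, and tensor products of
complexes are derived. Kernels are composed by convolution,
$$
Q\circ P=p_{13*}(p_{12}^*P\otimes p_{23}^*Q),
$$
which corresponds to composing Fourier--Mukai transforms
\cite[Prop.~5.10]{Huy06}. This operation is associative, has unit
$\cO_\Delta$, and commutes with extensions of $k$. Call
$P\in D^b(X\times Y)$ {\em invertible} if there is a
$Q\in D^b(Y\times X)$ with
$$
Q\circ P\simeq \cO_{\Delta_X},\quad P\circ Q\simeq\cO_{\Delta_Y}.
$$
An invertible kernel remains so over any extension of $k$.

Orlov's theorem states that a $k$-linear exact equivalence between the
bounded derived categories of smooth projective $k$-varieties is the
Fourier--Mukai transform of a kernel, unique up to isomorphism
(\cite[Th.~2.2]{Orl97}, \cite[\S 3.2]{Orl03}). Applying this to the
equivalence and to its inverse shows that the kernel is invertible.

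For $f\in\Aut(X)$, write $\Gamma_f=\{(x,f(x))\}\subset X\times X$.

\begin{lemm}
\label{lemm:ext}
Let $P$ be an invertible kernel, and let $f\in\Aut(X)$ and $h\in\Aut(Y)$
satisfy $(f\times h)^*P\simeq P$. Then, for all $i$,
$$
\Ext^i(\cO_{\Gamma_f},\cO_{\Delta_X})\simeq
\Ext^i((f\times 1)^*P,P)\simeq
\Ext^i(\cO_{\Gamma_h},\cO_{\Delta_Y}).
$$
\end{lemm}

\begin{proof}
The functors
$$
D^b(X\times X)\xrightarrow{\ P\circ -\ } D^b(X\times Y)
\xleftarrow{\ -\circ P\ } D^b(Y\times Y)
$$
are equivalences, with inverses given by convolution with $Q$. They
send the diagonals to $P$, and the graphs to
$$
P\circ\cO_{\Gamma_f}\simeq (f\times 1)^*P,\quad
\cO_{\Gamma_h}\circ P\simeq (1\times h^{-1})^*P.
$$
These two complexes are isomorphic by hypothesis.
\end{proof}

\begin{coro}
\label{coro:rigid}
An invertible kernel satisfies $\Ext^1(P,P)=0$.
\end{coro}

\begin{proof}
Taking $f$ and $h$ to be the identity, we find
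$\Ext^1(P,P)\simeq\Ext^1(\cO_{\Delta_X},\cO_{\Delta_X})$. The diagonal
has normal bundle $T_X$, so the local-to-global spectral sequence gives
an exact sequence
$$
\rH^1(X,\cO_X)\ra \Ext^1(\cO_{\Delta_X},\cO_{\Delta_X})\ra \rH^0(X,T_X).
$$
The outer terms vanish on a K3 surface.
\end{proof}

\subsection{Rigid complexes}

We include a proof of the familiar fact that a complex without
self-extensions does not deform.

\begin{lemm}
\label{lemm:deform}
Let $Z$ be a complex projective variety and $A$ a local $\bC$-algebra
with residue field $k$. Let $P_1$ and $P_2$ be perfect complexes on
$Z_A$ with the same restriction $P$ to $Z_k$. If $\Ext^1(P,P)=0$ then
$P_1\simeq P_2$.
\end{lemm}

\begin{proof}
For a flat proper morphism of finite presentation, over any base, the
pushforward of a perfect complex is perfect and commutes with base
change \cite[Tag~0B91]{Stacks}. Thus $C=\rR\Hom(P_1,P_2)$ is a bounded
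complex of finite free $A$-modules, with $C\otimes_Ak\simeq\rR\Hom(P,P)$.
After splitting off summands $A\xrightarrow{\sim}A$, we may assume that
the differentials of $C\otimes_Ak$ vanish, so that
$$
C^i\otimes_Ak=\Ext^i(P,P).
$$
Hence $C^1=0$, and any lift of $\mathrm{id}_P$ to $C^0$ is a cocycle. It
defines a morphism $P_1\ra P_2$ restricting to the identity on $Z_k$.
The cone is perfect; its support is closed and, by Nakayama's lemma,
disjoint from $Z_k$. As $Z_A$ is proper over the local ring $A$, the
support is empty.
\end{proof}

\section{Isotrivial families}
\label{sect:isotrivial}

\subsection{Twists and their points}
\label{subsect:twist}

Put $L=\bC((\tau))$ with $\tau^N=t$. Identify $G$ with the Galois group
of $L/K$, a fixed generator acting by
$$
\gamma:\tau\mapsto \exp(2\pi i/N)\,\tau.
$$
We use the same letter for an automorphism of a field and of its
spectrum. Let $X$ and $Y$ be as in Theorem~\ref{theo:main}, with the
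generator acting by $f$ and $h$. By definition,
$$
\cX_t=(X\times_{\bC}\Spec(L))/G,\quad \cY_t=(Y\times_{\bC}\Spec(L))/G,
$$
for the diagonal actions. Over $L$ these become $X_L$ and $Y_L$, with
Galois actions generated by $f\times\gamma$ and $h\times\gamma$.

The next statement, with its proof, is from \cite[\S 3.2]{HT23}.

\begin{prop}
\label{prop:points}
We have $\cX_t(K)\neq\emptyset$ if and only if $f$ has a fixed point.
\end{prop}

\begin{proof}
The $K$-points of $\cX_t$ are the $G$-equivariant morphisms
$\Spec(L)\ra X$ over $\bC$. A fixed point gives a constant one.
Conversely, such a morphism extends uniquely to $\Spec(\bC[[\tau]])$,
since $X$ is proper. By uniqueness the extension is equivariant, so it
sends the closed point to a fixed point.
\end{proof}

\subsection{Invariant kernels}

A kernel defined over $K$ is invariant under $f\times h$ combined with
$\gamma$. To remove $\gamma$, we compare two independent copies of the
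parameter $\tau$.

\begin{prop}
\label{prop:invariant}
Assume that $\cX_t$ and $\cY_t$ are derived equivalent over $K$. Then
there are a field $F\supset\bC$ and an invertible kernel on
$X_F\times_FY_F$ whose isomorphism class is invariant under $f\times h$.
\end{prop}

\begin{proof}
Set $Z=X\times Y$ and $\sigma=f\times h$. Orlov's theorem gives an
invertible kernel on $\cX_t\times_K\cY_t$. Its pullback $P$ to $Z_L$ is
invertible and satisfies
$$
(\sigma\times\gamma)^*P\simeq P.
$$

The ring $L\otimes_{\bC}L$ is a domain, because $\bC$ is algebraically
closed. Let $F$ be its fraction field, and $A\subset F$ its localization
at the kernel of the multiplication map $L\otimes_{\bC}L\ra L$. The two
inclusions $j_1,j_2:L\ra A$ both induce the identity on the residue
field $L$. Hence the two pullbacks of $P$ to $Z_A$ both restrict to $P$
on the closed fiber. They are isomorphic, by Corollary~\ref{coro:rigid}
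and Lemma~\ref{lemm:deform}. Passing to $F$, we obtain an invertible
kernel
$$
P':=j_1^*P\simeq j_2^*P \quad\text{on } Z_F.
$$

Let $u$ be the automorphism of $F$ induced by $\gamma\otimes 1$, so that
$uj_1=j_1\gamma$ and $uj_2=j_2$. These relations give
$$
(\sigma\times u)^*j_1^*P\simeq j_1^*(\sigma\times\gamma)^*P\simeq j_1^*P,
\quad
(1\times u)^*j_2^*P\simeq j_2^*P.
$$
Thus the isomorphism class of $P'$ is invariant under both
$\sigma\times u$ and $1\times u$, and therefore under $\sigma\times 1$.
\end{proof}

\section{Detecting fixed points}
\label{sect:fixed}

\subsection{A nonvanishing criterion}

Let $X$ be a projective K3 surface over a field of characteristic zero
and $\delta:X\ra X\times X$ the diagonal embedding. The fixed scheme of
$f\in\Aut(X)$ is $X^f=\delta^{-1}(\Gamma_f)$. Its formation commutes
with field extensions.

\begin{lemm}
\label{lemm:fixed}
The scheme $X^f$ is nonempty if and only if
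$\Ext^2(\cO_{\Gamma_f},\cO_{\Delta_X})\neq 0$.
\end{lemm}

\begin{proof}
Put $E=\rL\delta^*\cO_{\Gamma_f}$. Adjunction and Serre duality on $X$
give
$$
\Ext^2(\cO_{\Gamma_f},\delta_*\cO_X)\simeq\Hom(E,\cO_X[2])
\simeq\Hom(\cO_X,E)^\vee.
$$
If $X^f$ is empty then $E=0$. Otherwise, pull back
$\cO_{X\times X}\ra\cO_{\Gamma_f}$ to get a morphism $\cO_X\ra E$. On
cohomology sheaves in degree zero it is the restriction map
$\cO_X\ra\cO_{X^f}$, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $F$ and the kernel provided by Proposition~\ref{prop:invariant}.
Lemma~\ref{lemm:ext} gives, over $F$,
$$
\Ext^2(\cO_{\Gamma_f},\cO_{\Delta_X})\simeq
\Ext^2(\cO_{\Gamma_h},\cO_{\Delta_Y}).
$$
By Lemma~\ref{lemm:fixed}, $(X^f)_F$ is nonempty if and only if
$(Y^h)_F$ is. The same then holds for the complex schemes $X^f$ and
$Y^h$, and Proposition~\ref{prop:points} finishes the proof.
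\end{proof}

\subsection{Why the cases disappear}

The alternating sum of the dimensions of the groups
$\Ext^i(\cO_{\Gamma_f},\cO_{\Delta_X})$ is the Lefschetz number
$\Gamma_f\cdot\Delta_X$. This can vanish in the presence of fixed
points, for example when an involution fixes exactly one curve of genus
one. An argument based on traces must therefore distinguish such actions
from free ones by other means. In the individual group $\Ext^2$ there is
no cancellation.

\subsection{Higher dimensions}

The twists of Section~\ref{subsect:twist} make sense for any complex
projective variety with a $G$-action, and the proof carries over to
Calabi--Yau and hyperk\"ahler varieties.

\begin{prop}
Theorem~\ref{theo:main} holds for smooth complex projective varieties
$X$ and $Y$ of any dimension $d$, with trivial canonical bundles and
$\rH^1(X,\cO_X)=\rH^1(Y,\cO_Y)=0$.
\end{prop}

\begin{proof}
The K3 hypothesis entered only in Corollary~\ref{coro:rigid} and
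Lemma~\ref{lemm:fixed}. The corollary remains valid, since Hodge symmetry
and Serre duality give
$$
h^0(T_X)=h^0(\Omega_X^{d-1})=h^{d-1}(\cO_X)=h^1(\cO_X)=0.
$$
The lemma holds, with the same proof, after replacing $\Ext^2$ by
$\Ext^d$.
\end{proof}

In particular, the behavior found in \cite{AAFH} for hyperk\"ahler
fourfolds over $\bQ$ does not occur among these twists over $\bC((t))$.

\end{document}
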